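\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\wdim}{\operatorname{wdim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title[Weak dimension in infinite products]{Prime ideals and weak dimension in infinite products of regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

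\begin{document}

\begin{abstract}
Let $R=\prod D_\lambda$ be a product of regular Noetherian domains of bounded dimension. If the $D_\lambda$ have characteristic $p$, are uniformly $F$-finite and contain infinite fields, we determine the weak dimension of the localization of $R$ at every prime ideal. It is always finite, although $R$ is in general not coherent. In particular, for an infinite perfect field $k$ of characteristic $p$ and $d\geq 2$, every infinite power of $k[X_1,\dots,X_d]$ has weak dimension exactly $2d-2$. The lower bound $2d-2$ holds in all characteristics, and also for the ring of entire functions on $\C^d$. The upper bound rests on a factorization theorem: over these rings, a matrix of any size factors through a free module whose rank is bounded in terms of the rank of the matrix.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is about the local rings of an infinite product of regular rings. For a large class of such products in prime characteristic, we compute the weak dimension at every prime ideal.

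Products of Pr\"ufer domains are well understood, and the reason is homological. Pr\"ufer domains are the domains of weak dimension at most one, and the condition ``weak dimension at most one'' passes to products. Every localization of such a product at a prime ideal is therefore a valuation domain. Finocchiaro, Frisch and Windisch \cite{FFW} use this to describe all prime ideals of the product, and they show that many of these have infinite height.

It is natural to ask what remains of this picture when Dedekind domains are replaced by regular rings of higher dimension. Krull dimension no longer measures anything, and from dimension three on the product is not even coherent, so that syzygies of finitely presented modules need not be finitely generated. It is then not clear that the product retains any homological finiteness at all. We show that it does in prime characteristic, and that the weak dimension almost doubles.

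Throughout, $d\geq 1$ is an integer, $(D_\lambda)_{\lambda\in\Lambda}$ is a family of regular Noetherian domains of dimension at most $d$, and $R=\prod_{\lambda\in\Lambda}D_\lambda$. Unadorned tensor products are over $R$. We write $\wdim A$ for the weak dimension of a ring $A$, that is, the supremum of the flat dimensions of all $A$-modules, or equivalently of all finitely presented ones. It is the supremum of the weak dimensions of the localizations of $A$ at prime ideals.\\

\noindent
\textbf{Product modules.} A \textit{product module} is an $R$-module $X=\prod X_\lambda$, where $X_\lambda$ is a $D_\lambda$-module. By a \textit{product of free modules} we mean a product module in which every $X_\lambda$ is free of finite rank. These ranks need not be bounded. Products of exact sequences are exact. Every finitely presented $R$-module is a product module with finitely generated components, and a finitely generated ideal $J$ of $R$ is the product of its components $J_\lambda$. For such a $J$ and any set $I$, the ideal $JR^I$ of the ring $R^I$ consists of all families with entries in $J$.\\

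\noindent
\textbf{The ultrafilter and the grade of a prime ideal.} Let $P$ be a prime ideal of $R$, and let $e_A\in R$ be the characteristic function of $A\subseteq\Lambda$. The sets $A$ with $e_A\notin P$ form an ultrafilter $\F_P$ on $\Lambda$. It is the one that defines the unique minimal prime ideal inside $P$, see \cite[Section 2]{FFW}. An ultrafilter is \textit{countably incomplete} if there are positive integers $n_\lambda$ such that it contains $\{\lambda\mid n_\lambda>r\}$ for every $r\in\N$. Otherwise it is \textit{countably complete}, and then it contains a level set of every function $\Lambda\to\N$. Principal ultrafilters are countably complete, and non-principal ultrafilters on a countable set are countably incomplete.

The \textit{grade} $h(P)$ is the largest $h$ for which there are $a_1,\dots,a_h\in P$ such that $(a_{1\lambda},\dots,a_{h\lambda})$ has height at least $h$ for every $\lambda$. Here the unit ideal has infinite height. We use three simple facts.
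\begin{itemize}
\item[(1)] We have $h(P)\leq d$. Indeed, $d+1$ such elements would generate the unit ideal in every $D_\lambda$, and hence in $R$.
\item[(2)] If the ideals $\mathfrak a_\lambda\subseteq D_\lambda$ all have height greater than $h(P)$, then $\prod\mathfrak a_\lambda\not\subseteq P$. Indeed, by prime avoidance each $\mathfrak a_\lambda$ contains $h(P)+1$ elements that generate an ideal of height greater than $h(P)$.
\item[(3)] We have $\wdim R_P\geq h(P)$. Indeed, the $D_\lambda$ are Cohen--Macaulay, so the Koszul complex on elements $a_1,\dots,a_h$ as above is a free resolution of $R/(a)$. Hence $\Tor_h^R(R/(a),R/(a))=R/(a)$, which is non-zero at $P$.
\end{itemize}

\medskip
\noindent
\textbf{Conditions in prime characteristic.} We say that the family $(D_\lambda)$ satisfies \textit{property} (F) if there are a prime $p$ and an integer $g$ such that every $D_\lambda$ has characteristic $p$ and is generated by $g$ elements as a module over its subring of $p$-th powers. It satisfies \textit{property} (F+) if, in addition, every $D_\lambda$ contains an infinite field. For instance, let $k$ be an infinite perfect field of characteristic $p$. Then (F+) holds if each $D_\lambda$ is a localization of a smooth $k$-domain of dimension at most $d$, or a power series ring over $k$ in at most $d$ variables.\\

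Our main result, Theorem~\ref{main}, says that under (F+) every prime ideal $P$ of $R$ satisfies
\[
\wdim R_P=\begin{cases} 2h(P)-2 & \text{if $h(P)\geq 2$ and $\F_P$ is countably incomplete,}\\ h(P) & \text{otherwise.}\end{cases}
\]
Thus the infinite powers of a ring of dimension $1,2,3,4,5,\dots$ in this class have weak dimension $1,2,4,6,8,\dots$, and so do its ultrapowers by countably incomplete ultrafilters. Under (F) alone, which allows finite residue fields, we obtain $\wdim R_P\leq 2h(P)$. The inequality ``$\geq$'' in the displayed formula needs no assumption on the characteristic. We do not prove the upper bound in characteristic zero or in mixed characteristic. In particular, we leave open whether $\C[X,Y,Z]^{\N}$ has finite weak dimension.

The prime ideals of products and ultraproducts have been studied by Levy, Loustaunau and Shapiro \cite{LLS}, by Olberding and Shapiro \cite{OS}, and in \cite{FFW}. Work on the homological side has centred on coherence. By a theorem of Chase \cite{Chase}, a ring is coherent if and only if all products of flat modules are flat. Soublin \cite{Soublin} related coherence of infinite powers to uniform bounds on numbers of syzygies; see also \cite{JL,Asch}. Such bounds exist for regular rings of dimension at most two, and in that range the weak dimension does not grow. They exist for no Noetherian ring of dimension at least three \cite{Goto}. We know of no earlier finite upper bound for the weak dimension of $R$ beyond the coherent range. A related link between the failure of coherence and a jump in weak dimension has been found for power series over valuation domains \cite{AJW}.\\

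\noindent
\textbf{Two theorems that we use.} A ring of characteristic $p$ is \textit{perfect} if its Frobenius map is bijective. The first result is \cite[Lemma 3.16]{BS}; the idea goes back to Aberbach and Hochster \cite{AH}. The second is the form of the Brian\c con--Skoda theorem due to Lipman and Sathaye \cite{LS}.

\newtheorem*{TI}{Tor-independence of perfect rings}
\begin{TI}
If $A_1$ and $A_2$ are perfect algebras over a perfect ring $A$, then $\Tor^A_j(A_1,A_2)=0$ for all $j>0$.
\end{TI}

\newtheorem*{BSk}{Theorem of Brian\c con and Skoda}
\begin{BSk}
If $J$ is an ideal of a regular Noetherian ring generated by $d+1$ elements, then the integral closure of $J^{k+d}$ is contained in $J^k$ for all $k\geq 1$.
\end{BSk}

In Section 2, we identify the tensor product of two products of free modules with a module of matrices of bounded rank. This takes the place of the flatness that Chase's theorem would provide in the coherent case. In Section 3, we derive the upper bound, prove the matching lower bound, and apply the latter to rings of entire functions.

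\section{Matrices of bounded rank}

Let $S=R^{\N}$, $B=S\otimes S$ and $C=R^{\N\times\N}$. These are $R$-algebras, and the multiplication in $S$ and $C$ is entrywise. We view $q\in C$ as a family of infinite matrices $q_\lambda$ over the $D_\lambda$. Its \textit{rank} is the supremum of the ranks of the $q_\lambda$ over the quotient fields of the $D_\lambda$. There is a homomorphism of $R$-algebras
\[
\mu\colon B\to C,\qquad \mu(u\otimes w)=\bigl(u(m)w(n)\bigr)_{m,n\in\N},
\]
and every element of its image has finite rank.

\subsection*{Consequences of the Frobenius map}

\begin{lemma}\label{frob}
Assume (F). Then the following assertions hold:
\begin{itemize}
\item[(1)] $\Tor_j^R(S,S)=0$ for all $j>0$.
\item[(2)] $B$ is reduced.
\item[(3)] If $q\in C$ and $q^{p^e}\in\mu(B)$ for some $e$, then $q\in\mu(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a reduced ring $A$ of characteristic $p$, write $A_\infty=\bigcup_e A^{1/p^e}$. By Kunz's theorem \cite{Kunz}, $D_\lambda^{1/p}$ is flat over $D_\lambda$. It is generated by $g$ elements, so it is a direct summand of a free module of rank $g$. Hence $R^{1/p}$ is a direct summand of a free $R$-module of rank $g$. It follows that every $R^{1/p^e}$ is finitely generated and projective over $R$. Since it is an integral extension of $R$, it is faithfully flat, and so is $R_\infty$.

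Tensoring with a finitely generated projective module commutes with products. For every set $I$ we therefore have $R^I\otimes R^{1/p^e}=(R^I)^{1/p^e}$, and so $R^I\otimes R_\infty=(R^I)_\infty$. By flat base change and the Tor-independence of perfect rings,
\[
\Tor_j^R(S,S)\otimes R_\infty=\Tor_j^{R_\infty}(S_\infty,S_\infty)=0\quad\text{for } j>0.
\]
This proves (1). The ring $B$ embeds in $B\otimes R_\infty=S_\infty\otimes_{R_\infty}S_\infty$, which is perfect and hence reduced. This proves (2).

The image of $B\otimes R_\infty$ in $C\otimes R_\infty=C_\infty$ is a perfect subring. If it contains $q^{p^e}$, then it contains $q$. So $q$ maps to zero in $(C/\mu(B))\otimes R_\infty$, and (3) follows by faithful flatness.
\end{proof}

\subsection*{Approximating ideals by finitely generated ideals}

For $q\in C$, let $\cc_\lambda(q)$ be the ideal of $D_\lambda$ generated by the entries of $q_\lambda$, and let $\cc(q)=\prod\cc_\lambda(q)$. This ideal need not be finitely generated, and the next lemma provides a substitute. The choice of $d+1$ general elements in its proof is standard, cf.\ \cite{Lyubeznik,Katz}.

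\begin{lemma}\label{red}
Assume that every $D_\lambda$ contains an infinite field, and let $q\in C$. There are finitely supported column vectors $\xi_{i\lambda},\eta_{i\lambda}$ over $D_\lambda$, for $0\leq i\leq d$, such that the elements $t_i=(\xi_{i\lambda}^{T}q_\lambda\eta_{i\lambda})_\lambda$ of $\cc(q)$ and the ideal $J=(t_0,\dots,t_d)$ have the following properties:
\begin{itemize}
\item[(1)] $t_{i\lambda}\neq0$ whenever $q_\lambda\neq 0$.
\item[(2)] If $I$ is a set, $m\geq 1$, and $x\in R^I$ has all its entries in $\prod\cc_\lambda(q)^m$, then $x^{k+d}\in J^{mk}R^I$ for all $k\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q_\lambda=0$, any vectors will do. Fix $\lambda$ with $q_\lambda\neq0$, write $\cc=\cc_\lambda(q)$, and let $k_0\subseteq D_\lambda$ be an infinite field. Let $Y$ be the blow-up of $\operatorname{Spec}D_\lambda$ along $\cc$. It has dimension at most $d$, and the entries of $q_\lambda$ generate the invertible sheaf $\mathcal L=\cc\,\mathcal O_Y$.

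For every point $y\in Y$, the value of the section $\xi^Tq_\lambda\eta$ of $\mathcal L$ at $y$ is a non-zero bilinear function of the finitely supported vectors $\xi,\eta$ over $k_0$. Since $k_0$ is infinite, $\xi$ and $\eta$ can be chosen so that this section vanishes at none of finitely many given points. Choose $t_{0\lambda},\dots,t_{d\lambda}$ successively in this way, so that $t_{i\lambda}$ vanishes neither at the generic point of $Y$ nor at any generic point of the common zero locus of the previous sections. This gives (1).

The dimension of the common zero locus drops at each step, so the $d+1$ sections generate $\mathcal L$. Hence $J_\lambda V=\cc V$ for every valuation overring $V$ of $D_\lambda$, which means that $\cc$ is integral over $J_\lambda$. By the theorem of Brian\c con and Skoda,
\[
\cc^{m(k+d)}\subseteq\cc^{mk+d}\subseteq J_\lambda^{mk}.
\]
As $J^{mk}$ is finitely generated, (2) follows.
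\end{proof}

\subsection*{The kernel and the image of $\mu$}

\begin{proposition}\label{inj}
Under (F+), the map $\mu$ is injective.
\end{proposition}

\begin{proof}
Let $\tau=\sum_{i=1}^r u_i\otimes w_i$ be in the kernel. Since $B$ is reduced, it suffices to show that $\varphi(\tau)=0$ for every homomorphism $\varphi$ from $B$ to a field $\Omega$.

For $n\in\N$, consider the vectors $u(n)=(u_i(n))_i$ and $w(n)=(w_i(n))_i$ in $R^r$. Let $U_\lambda$ and $W_\lambda$ be the submodules of $D_\lambda^r$ generated by the $\lambda$-components of the $u(n)$ and of the $w(n)$, respectively. As $\mu(\tau)=0$, the submodules $U=\prod U_\lambda$ and $W=\prod W_\lambda$ of $R^r$ are orthogonal for the standard bilinear form. So are the subspaces $\overline U$ and $\overline W$ of $\Omega^r$ spanned by their images.

We claim that the vector $(\varphi(u_i\otimes1))_i$ lies in $\overline U$. This subspace is defined over the quotient field of $\varphi(R)$. It is therefore cut out by the linear forms $\ell\colon R^r\to R$ with $\varphi(\ell(U))=0$. Given such an $\ell$, let $x=(\ell(u(n)))_n\in S$, and let $q\in C$ have first column $x$ and all other columns zero. Then $\cc(q)=\ell(U)$. By Lemma~\ref{red}, $x^{1+d}\in JS$ for an ideal $J\subseteq\ell(U)$. Hence $\varphi(x\otimes 1)=0$, which proves the claim.

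In the same way, $(\varphi(1\otimes w_i))_i$ lies in $\overline W$. Orthogonality gives $\varphi(\tau)=0$.
\end{proof}

From now on we regard $B$ as a subring of $C$ when (F+) holds. To find its elements, we need the valuative criterion for integral dependence in the following form.

\begin{lemma}\label{valcrit}
Let $A_0\subseteq A$ be rings, $J$ an ideal of $A_0$, and $x\in A$. Suppose that $\varphi(x)\in\varphi(J)V$ for every homomorphism $\varphi$ from $A$ to a field and every valuation ring $V$ of that field containing $\varphi(A_0)$. Then $x^n+b_1x^{n-1}+\dots+b_n=0$ for some $n\geq 1$ and $b_i\in J^i$.
\end{lemma}

\begin{proof}
The elements $x^n+b_1x^{n-1}+\dots+b_n$ form a multiplicatively closed set. If none of them is zero, there is a homomorphism $\varphi$ to a field under which none of them vanishes. Then $\varphi(x)\neq0$, and $\varphi(J)/\varphi(x)$ generates a proper ideal of the ring $\varphi(A_0)[\varphi(J)/\varphi(x)]$. Choose a valuation ring $V$ containing this ring whose maximal ideal contains this ideal. Then $\varphi(x)\notin\varphi(J)V$, contrary to the assumption.
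\end{proof}

For a valuation $v$ and values $\gamma,\delta$ with $0\leq\delta\leq\infty$, we write
\[
\gamma\succeq\delta\quad\text{if}\quad n\gamma\geq(n-1)\delta\ \text{ for all } n\geq1,
\]
with the convention $0\cdot\infty=0$. This relation is transitive, and two such inequalities can be added. If $v(x)\succeq\delta$ and $v(y)\succeq\delta$, then $v(x+y)\succeq\delta$. If $\delta$ is finite and $\gamma+\delta\succeq2\delta$, then $\gamma\succeq\delta$.

\begin{proposition}\label{image}
Under (F+), every $q\in C$ of finite rank lies in $B$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of elements of $R$ all of whose components are non-zero. They are non-zero-divisors on $C$, so $B\subseteq A:=\Sigma^{-1}B\subseteq\Sigma^{-1}C$. By a \textit{place} we mean a homomorphism $\varphi$ from $A$ to a field, together with a valuation $v$ of that field which is non-negative on $\varphi(B)$. We write $v(x)$ for $v(\varphi(x))$.

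We prove the following two statements together, by induction on $\rho$, for all $q\in C$ of rank at most $\rho$.
\begin{itemize}
\item[(a)] $q\in B$.
\item[(b)] If $v$ is a place, $\delta\geq 0$, and $v(c)\succeq\delta$ for all $c\in\cc(q)$, then $v(q)\succeq\delta$.
\end{itemize}
For $\rho=0$ we have $q=0$. Let $\rho\geq1$, and choose $\xi_{i\lambda}$, $\eta_{i\lambda}$, $t_i$ and $J$ as in Lemma~\ref{red}. The columns $q_\lambda\eta_{i\lambda}$ form an element $\alpha_i\in S$, and the rows $\xi_{i\lambda}^Tq_\lambda$ form an element $\beta_i\in S$. Both have their entries in $\cc(q)$. Define $q_i\in C$ by
\begin{equation}\label{pivot}
t_iq=\alpha_i\otimes\beta_i+q_i.
\end{equation}
The entries of $q_{i\lambda}$ lie in $\cc_\lambda(q)^2$. Moreover, $q_i$ has rank at most $\rho-1$, by the usual rank-one reduction. Indeed, if $q_\lambda\neq 0$, then the column space of $q_{i\lambda}$ is contained in that of $q_\lambda$ and is annihilated by $\xi_{i\lambda}^T$, whereas $\xi_{i\lambda}^Tq_\lambda\neq0$ because $t_{i\lambda}\neq0$. By induction, $q_i\in B$, and so
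\begin{equation}\label{cond}
Jq\subseteq B.
\end{equation}
Let $s\in\Sigma$ agree with $t_0$ where $q_\lambda\neq0$ and equal $1$ elsewhere. Then $sq=t_0q\in B$, so $q\in A$.

Let $v$ be a place, and let $\gamma=v(t_j)$ be the least of the values $v(t_i)$. We claim that
\begin{equation}\label{almost}
v(q)\succeq\gamma.
\end{equation}
If $\gamma=\infty$, then $sq=t_0q$ gives $v(q)=\infty$, since $s$ is a unit of $A$. Let $\gamma$ be finite. Lemma~\ref{red}(2) with $k=(n-1)d$ shows that $v(\alpha_j\otimes1)\succeq\gamma$, that $v(1\otimes\beta_j)\succeq\gamma$, and that $v(c)\succeq2\gamma$ for all $c\in\prod\cc_\lambda(q)^2$. By (b) for $q_j$, we get $v(q_j)\succeq2\gamma$. Now \eqref{pivot} gives $\gamma+v(q)\succeq2\gamma$, and \eqref{almost} follows. Since $t_j\in\cc(q)$, this implies (b) for $q$.

By \eqref{almost}, $v(q^2)\geq\gamma$ at every place. Lemma~\ref{valcrit}, applied to $q^2$ and the ideal $JB$, yields an $n\geq 1$ with
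\[
q^{2n}\in JN,\qquad\text{where } N=B+Bq+\dots+Bq^{2n-1}.
\]
In particular, $N$ is a ring. By \eqref{cond}, $J^{2n}N\subseteq B$. For $m\geq4n^2$ we therefore have
\[
q^m=(q^{2n})^{2n}\,q^{m-4n^2}\in J^{2n}N\subseteq B.
\]
Taking $m$ to be a power of $p$, we obtain (a) from Lemma~\ref{frob}(3).
\end{proof}

Let $X$ be a product module and $E'$ a product of free modules. We set
\[
X\hotimes E'=\prod_\lambda\bigl(X_\lambda\otimes_{D_\lambda}E'_\lambda\bigr).
\]
There is a natural map $X\otimes E'\to X\hotimes E'$. The component $y_\lambda$ of an element $y\in X\hotimes E'$ is a linear map from the dual of $E'_\lambda$ to $X_\lambda$. The \textit{rank} of $y$ is the supremum of the ranks of the images of these maps. A family of linear maps $X_\lambda\to X'_\lambda$ does not increase the rank, and a family of injective maps preserves it.

\begin{theorem}\label{tensor}
Let $E$ and $E'$ be products of free modules.
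\begin{itemize}
\item[(1)] Under (F), $\Tor_j^R(E,E')=0$ for all $j>0$.
\item[(2)] Under (F+), the map $E\otimes E'\to E\hotimes E'$ is injective, and its image is the set of elements of finite rank.
\end{itemize}
\end{theorem}

\begin{proof}
Padding vectors with zeros and truncating them makes $E$ and $E'$ direct summands of $S$. The map in (2) is the corresponding direct summand of $\mu$, and padding preserves ranks. Now apply Lemma~\ref{frob}(1) and Propositions~\ref{inj} and~\ref{image}.
\end{proof}

The theorem has a consequence that does not mention products. Over a polynomial ring in two variables over a field, a matrix of rank $\rho$ factors through a free module of rank $\rho$. In three variables this is false \cite{DS}. In characteristic $p$, a uniform bound survives in every dimension.

\begin{corollary}\label{inner}
Let $D$ be a regular Noetherian domain of characteristic $p$ and of finite dimension which contains an infinite field and is finitely generated as a module over its subring of $p$-th powers. For every $\rho$ there is an $r$ such that, for all $m$ and $n$, every $m\times n$ matrix of rank at most $\rho$ over $D$ is the product of an $m\times r$ matrix and an $r\times n$ matrix over $D$.
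\end{corollary}

\begin{proof}
Otherwise choose, for each $\lambda\in\N$, a matrix $q_\lambda$ of rank at most $\rho$ that has no such factorization with $r=\lambda$. Over $R=D^{\N}$, these matrices form an element of finite rank that is not a finite sum of elementary tensors. This contradicts Theorem~\ref{tensor}(2).
\end{proof}

\section{The weak dimension at a prime ideal}

From now on, fix a prime ideal $P$ of $R$.

\subsection*{Upper bounds}

\begin{lemma}\label{res}
Let $h=h(P)$, and let $M$ be a finitely presented $R$-module. There is an exact sequence
\[
0\to E_h\to E_{h-1}\to\dots\to E_0\to M\to0
\]
which is a product of exact sequences of $D_\lambda$-modules and has the following properties:
\begin{itemize}
\item[(1)] $E_0,\dots,E_{h-1}$ are products of free modules.
\item[(2)] There are a product of free modules $E$, an element $s\in R\setminus P$, and componentwise maps $\sigma\colon E_h\to E$ and $\pi\colon E\to E_h$ with $\pi\sigma=s\cdot\id$.
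\end{itemize}
In particular, every $(E_i)_P$ is a direct summand of the localization at $P$ of a product of free modules.
\end{lemma}

\begin{proof}
Resolve each $M_\lambda$ by free modules of finite rank, and let $E_{h,\lambda}$ be the $h$-th syzygy. Choose a surjection $\pi_\lambda\colon E_\lambda\to E_{h,\lambda}$ from a free module of finite rank. Let $\mathfrak a_\lambda$ be the annihilator of the class of the identity in the cokernel of
\[
\Hom(E_{h,\lambda},E_\lambda)\to\Hom(E_{h,\lambda},E_{h,\lambda}).
\]
Since $D_\lambda$ is regular, $E_{h,\lambda}$ is free at every prime ideal of height at most $h$. So $\mathfrak a_\lambda$ has height greater than $h$. By fact (2) on the grade, there is an $s\in\prod\mathfrak a_\lambda$ outside $P$. By the definition of $\mathfrak a_\lambda$, we have $s_\lambda\cdot\id=\pi_\lambda\sigma_\lambda$ for some $\sigma_\lambda$.
\end{proof}

\begin{proposition}\label{upper}
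Let $h=h(P)$, and let $E'$ be a product of free modules. The flat dimension of $E'_P$ over $R_P$ is at most $h$ under (F), and at most $\max(0,h-2)$ under (F+).
\end{proposition}

\begin{proof}
Every finitely presented $R_P$-module is the localization of a finitely presented $R$-module $M$. Take $E_\bullet$, $s$, $\sigma$ and $\pi$ as in Lemma~\ref{res}. By Theorem~\ref{tensor}(1), $\Tor_j^R(E_i,E')_P=0$ for all $i$ and all $j>0$. Hence
\[
\Tor_j^R(M,E')_P=H_j(E_\bullet\otimes E')_P,
\]
and this vanishes for $j>h$. This proves the first assertion.

Assume (F+). We must show that the same module vanishes for $j=h$ if $h\geq1$, and for $j=h-1$ if $h\geq2$. Note that the complex $E_\bullet\hotimes E'$ is exact in positive degrees, because every $E'_\lambda$ is free. We denote all differentials by $\partial$.

Let $h\geq1$, and let $z\in E_h\otimes E'$ be a cycle. Its image in $E_h\hotimes E'$ is a cycle, and so it is zero. Hence $\sigma z\in E\otimes E'$ maps to zero in $E\hotimes E'$. By Theorem~\ref{tensor}(2), $\sigma z=0$, and so $sz=\pi\sigma z=0$.

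Let $h\geq2$, and let $z\in E_{h-1}\otimes E'$ be a cycle. Its image in $E_{h-1}\hotimes E'$ has finite rank and equals $\partial y$ for some $y\in E_h\hotimes E'$. The maps $E_{h,\lambda}\to E_{h-1,\lambda}$ are injective, so $y$ has finite rank, and hence so does $\sigma y$. By Theorem~\ref{tensor}(2), $\sigma y$ is the image of some $y'\in E\otimes E'$. Then $\partial\pi y'$ and $sz$ have the same image in $E_{h-1}\hotimes E'$. By Theorem~\ref{tensor}(2) again, $sz=\partial\pi y'$.

In both cases $s$ annihilates the homology, and $s\notin P$.
\end{proof}

\subsection*{Lower bounds}

In this subsection the characteristic is arbitrary. Let $h\geq2$, and let $a_1,\dots,a_h\in P$ be such that $(a_{1\lambda},\dots,a_{h\lambda})$ has height at least $h$ for every $\lambda$. Let $n_\lambda$ be positive integers such that $\{\lambda\mid n_\lambda>r\}\in\F_P$ for every $r$, and set $m_\lambda=n_\lambda+h-1$.

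We use the classical band matrices. Let $\phi_\lambda$ be the $m_\lambda\times n_\lambda$ matrix whose $j$-th column has $a_{1\lambda},\dots,a_{h\lambda}$ in the rows $j,\dots,j+h-1$ and zeros elsewhere. For $1\leq i\leq h$, let $t_{i\lambda}$ be its maximal minor on the rows $i,\dots,i+n_\lambda-1$. Set
\[
L=\prod_\lambda\operatorname{coker}\phi_\lambda,\qquad E'=\prod_\lambda D_\lambda^{m_\lambda},
\]
and let $K$ be the Koszul complex over $R$ on the elements $t_i=(t_{i\lambda})_\lambda$, for $1\leq i\leq h$.

\begin{lemma}\label{band}
The following assertions hold:
\begin{itemize}
\item[(1)] The homology of $E'\otimes K$ is concentrated in degree $0$. The homology of $L\otimes K$ and of $(L\hotimes E')\otimes K$ is concentrated in degrees $0$ and $1$.
\item[(2)] Multiplication by $t_i$ on $L$ factors through $R^{h-1}$ by componentwise maps.
\item[(3)] The cokernel of $L\otimes E'\to L\hotimes E'$ is non-zero at $P$.
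\end{itemize}
\end{lemma}

\begin{proof}
Modulo $a_{1\lambda},\dots,a_{i-1,\lambda}$, the matrix defining $t_{i\lambda}$ is triangular with $a_{i\lambda}$ on the diagonal. So the $t_{i\lambda}$ generate an ideal with the same radical as the $a_{i\lambda}$, and $K_\lambda$ is a free resolution of $D_\lambda/(t_{1\lambda},\dots,t_{h\lambda})$. Some $t_{i\lambda}$ is non-zero, so $\phi_\lambda$ is injective and $L_\lambda$ has projective dimension at most one. All three complexes in (1) are the products of their components, and (1) follows.

For (2), fix $\lambda$ and $i$. Let $\phi'$ be the square submatrix of $\phi_\lambda$ with determinant $t=t_{i\lambda}$, and let $\phi''$ consist of the other $h-1$ rows. Split $y\in D_\lambda^{m_\lambda}$ accordingly as $(y',y'')$. The map
\[
y\mapsto ty''-\phi''\operatorname{adj}(\phi')y'\in D_\lambda^{h-1}
\]
vanishes on the image of $\phi_\lambda$, so it is defined on $L_\lambda$. The identity
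\[
ty=\phi_\lambda\operatorname{adj}(\phi')y'+\bigl(0,\ ty''-\phi''\operatorname{adj}(\phi')y'\bigr)
\]
shows that multiplication by $t$ on $L_\lambda$ factors through it.

For (3), let $y\in L\hotimes E'$ have the components $y_\lambda=\sum_j\bar\epsilon_j\otimes\epsilon_j$, where $(\epsilon_j)$ is the standard basis of $D_\lambda^{m_\lambda}$ and the bar denotes the class in $L_\lambda$. Suppose that $sy$ is a sum of $r$ elementary tensors for some $s\notin P$. Modulo the $a_{i\lambda}$, the module $L_\lambda$ becomes free with basis $(\bar\epsilon_j)$. So over $D_\lambda/(a_{1\lambda},\dots,a_{h\lambda})$, the scalar matrix $s_\lambda\cdot\id$ of size $m_\lambda$ factors through a free module of rank $r$. If $n_\lambda>r$, a minor of size $r+1$ shows that $s_\lambda^{r+1}\in(a_{1\lambda},\dots,a_{h\lambda})$. With $A=\{\lambda\mid n_\lambda>r\}$ we obtain $e_As^{r+1}\in(a_1,\dots,a_h)\subseteq P$. This is impossible, since neither $e_A$ nor $s$ lies in $P$.
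\end{proof}

\begin{proposition}\label{lower}
There are $R/(t_1,\dots,t_h)$-modules $M$ and $N$ and an integer $j\geq2h-2$ such that $\Tor_j^R(M,N)_P\neq0$.
\end{proposition}

\begin{proof}
Fix a free resolution $G$ of the $R$-module $E'$. For a product module $X$, let $Z(X)$ be the mapping cone of $X\otimes G\to X\hotimes E'$. This complex is $R$-linearly functorial for componentwise maps, and $Z(R^{h-1})$ is exact. Put $Z=Z(L)$.

By Lemma~\ref{band}(2), multiplication by each $t_i$ on $Z$ is zero in the derived category of $R$. Tensoring $Z$ with the Koszul complex on one $t_i$ therefore gives $Z\oplus Z[1]$. Repeating this $2h$ times shows that $Z[2h]$ is a direct summand of $Z\otimes K\otimes K$. The module $H_0(Z)$ is the cokernel in Lemma~\ref{band}(3), and so
\[
H_{2h}(Z\otimes K\otimes K)_P\neq0.
\]
By Lemma~\ref{band}(1), the complex $(L\hotimes E')\otimes K\otimes K$ has no homology above degree $h+1$, and $h+1<2h$. The long exact sequence of the cone gives
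\[
H_{2h-1}(L\otimes G\otimes K\otimes K)_P\neq0.
\]
Let $N=E'/(t_1,\dots,t_h)E'$. By Lemma~\ref{band}(1), $G\otimes K$ is a free resolution of $N$, so the last complex is $(L\otimes K)\Lotimes N$. The only homology modules of $L\otimes K$ are $H_0$ and $H_1$, and both are annihilated by the $t_i$. Hence $\Tor_{2h-1}^R(H_0,N)_P\neq0$ or $\Tor_{2h-2}^R(H_1,N)_P\neq0$.
\end{proof}

\subsection*{The weak dimension of products and ultraproducts}

\begin{theorem}\label{main}
Let $R=\prod_{\lambda\in\Lambda}D_\lambda$, where the $D_\lambda$ are regular Noetherian domains of bounded dimension. Let $P$ be a prime ideal of $R$ of grade $h$.
\begin{itemize}
\item[(1)] If $\F_P$ is countably complete, then $\wdim R_P=h$.
\item[(2)] If $\F_P$ is countably incomplete, then $\wdim R_P\geq\max(h,2h-2)$.
\item[(3)] Under (F), $\wdim R_P\leq2h$. Under (F+), equality holds in (2).
\end{itemize}
\end{theorem}

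\begin{proof}
We always have $\wdim R_P\geq h$, by fact (3) on the grade. Together with Proposition~\ref{lower}, this proves (2).

Let $f$ be the supremum of the flat dimensions of the modules $E'_P$, where $E'$ runs through the products of free modules. By Lemma~\ref{res}, every finitely presented $R_P$-module has a resolution of length $h$ by modules of flat dimension at most $f$. So $\wdim R_P\leq h+f$, and (3) follows from Proposition~\ref{upper}.

If $\F_P$ is countably complete, the rank of $E'_\lambda$ is constant on some $A\in\F_P$. Since $e_A=1$ in $R_P$, the module $E'_P$ is free. So $f=0$, which proves (1).
\end{proof}

\begin{corollary}\label{global}
Let $\Lambda$ be infinite. Let $d_0$ be the largest dimension of a $D_\lambda$, and let $d_\infty$ be the largest dimension that occurs for infinitely many $\lambda$. Then
\[
\wdim R\geq\max(d_0,\,2d_\infty-2),
\]
with equality under (F+). Under (F), $\wdim R\leq\max(d_0,2d_\infty)$.
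\end{corollary}

\begin{proof}
If $\F_P$ is principal, then $R_P$ is a local ring of some $D_\lambda$, and all these local rings occur. They contribute $d_0$.

If $\F_P$ is not principal, then $h(P)\leq d_\infty$. Indeed, $d_\infty+1$ elements of $P$ as in the definition of the grade would generate the unit ideal in all but finitely many $D_\lambda$. Then $P$ would contain $e_A$ for a cofinite set $A$, which is impossible. The upper bounds now follow from Theorem~\ref{main}.

For the lower bound, choose a countably infinite set $A\subseteq\Lambda$ and prime ideals $\mathfrak p_\lambda\subseteq D_\lambda$ of height $d_\infty$ for $\lambda\in A$. Let $\F$ be a non-principal ultrafilter on $\Lambda$ containing $A$. Then
\[
P=\bigl\{x\in R\mid\{\lambda\in A\mid x_\lambda\in\mathfrak p_\lambda\}\in\F\bigr\}
\]
is a prime ideal of grade $d_\infty$ with $\F_P=\F$, and Theorem~\ref{main}(2) applies.
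\end{proof}

\begin{corollary}\label{ultra}
Let all $D_\lambda$ have dimension $d\geq2$, and let $R^*$ be their ultraproduct with respect to a countably incomplete ultrafilter $\F$. Then $\wdim R^*\geq2d-2$, with equality under (F+).
\end{corollary}

\begin{proof}
The ring $R^*$ is the localization of $R$ at the idempotents $e_A$ with $A\in\F$. Its local rings are therefore the rings $R_P$ with $\F_P=\F$. One of these prime ideals has grade $d$, by the construction in the previous proof. Apply Theorem~\ref{main}.
\end{proof}

In particular, for $d\geq 3$ the class of commutative domains of weak dimension at most $d$ is not closed under ultrapowers, in any characteristic. This contrasts with the case $d=1$ of Pr\"ufer domains.

\subsection*{Rings of entire functions}

The modules in Proposition~\ref{lower} are annihilated by a fixed finitely generated ideal. This allows us to transfer the lower bound from a product to a ring of functions.

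\begin{corollary}\label{entire}
For $h\geq2$, the ring $T$ of entire functions on $\C^h$ has weak dimension at least $2h-2$.
\end{corollary}

\begin{proof}
Let $w_1,\dots,w_h$ be the coordinates, and let $\Lambda\subseteq\C^h$ be the set of points $\lambda=(\lambda_1,\dots,\lambda_h)$ with positive integer coordinates. Let $D_\lambda$ be the ring of germs of holomorphic functions at $\lambda$, and put $a_{i\lambda}=w_i-\lambda_i$ and $n_\lambda=\min_i\lambda_i$. Choose an ultrafilter on $\Lambda$ that contains all sets $\{\lambda\mid n_\lambda>r\}$. Let $P$ consist of the elements of $R$ for which the set of those $\lambda$ where the $\lambda$-component is a non-unit belongs to this ultrafilter. Take $t_1,\dots,t_h$, $M$, $N$ and $j$ from Proposition~\ref{lower}.

The $t_{i\lambda}$ form a system of parameters consisting of forms of degree $n_\lambda$ in the $a_{i\lambda}$. So the ideal they generate contains every germ of order greater than $h(n_\lambda-1)$. Let $f$ be an entire function of one variable with a zero of order $hm$ at each positive integer $m$ and no other zeros, and let $I=(f(w_1),\dots,f(w_h))\subseteq T$. Then $IR\subseteq(t_1,\dots,t_h)$, so $I$ annihilates $M$ and $N$.

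The Koszul complex on the $f(w_i)$ is acyclic over $R$. By Cartan's Theorem~B, it is also acyclic over $T$, and $T/I=\prod_\lambda D_\lambda/ID_\lambda=R/IR$. Hence $(T/I)\Lotimes_TR=T/I$, and therefore $M\Lotimes_TR=M$. It follows that $\Tor_j^T(M,N)=\Tor_j^R(M,N)\neq0$.
\end{proof}

\begin{remark}
The characteristic enters only through Lemma~\ref{frob}. For factors of characteristic zero that contain a field, the proofs of Propositions~\ref{inj} and~\ref{image} would go through if $B$ were reduced and contained every $q\in C$ all of whose high powers lie in $B$. Together with $\Tor_j^R(S,S)=0$ for $j>0$, this would give equality in Theorem~\ref{main}(2). We have not proved these three statements in characteristic zero. A concrete test case is whether Corollary~\ref{inner} holds for $\C[X,Y,Z]$.
\end{remark}

\end{document}
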